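\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exple}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ss}{\mathbb S}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Spectra of Non-Unitary Band Matrices\\ from Two by Two Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamza and Joye computed the polar decomposition of a family of random
non-unitary deformations of CMV matrices and used it to confine their spectrum
to a ring. We prove both theorems in full in a few lines, by writing the
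operator as a pair of shifts times a constant $2\times2$ matrix. The same
representation gives the exact almost sure spectrum for uniform phases, which
they had found at one extreme value of the deformation parameter.

\medskip\noindent{\bf Keywords.} Band matrices, quantum walks, non-normal
operators.
\end{abstract}

\section{Introduction}

The spectrum of a non-normal random operator is seldom known exactly, even in
one dimension. One usually bounds it from outside by norm estimates and from
inside by ergodicity; see \cite{D,CD} for tridiagonal models. Hamza and Joye
\cite{HJ} took this approach to five-diagonal contractions that describe a
quantum walker leaking out of a line of $\Z^2$ or of a tree. Without leakage,
one recovers the unitary random walks studied in \cite{JM}. Later work deals with
the density of states of these contractions \cite{J} and with limiting
absorption principles for contractive walks \cite{AB}.

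The main theorems of \cite{HJ} rest on computations with the entries of the band
matrix and on the Schur--Feshbach map. The purpose of this paper is to prove them
without either. We know of no other proof in the literature.

\subsection{Main results}

Fix
\begin{equation}\label{coin}
\tilde C=\begin{pmatrix}\alpha&r&\beta\\ q&g&s\\ \gamma&t&\delta\end{pmatrix}
\in U(3)\ \text{ with }\ 0\le g\le1,\qquad
C_0=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}.
\end{equation}
Given phases $\omega=(\omega_j)_{j\in\Z}$, the operator $T_\omega$ acts on the
canonical basis of $l^2(\Z)$ by
\begin{equation}\label{defT}
\begin{aligned}
T_\omega e_{2j}&=e^{i\omega_{2j+2}}\alpha\,e_{2j+2}
 +e^{i\omega_{2j-1}}\gamma\,e_{2j-1},\\
T_\omega e_{2j+1}&=e^{i\omega_{2j+2}}\beta\,e_{2j+2}
 +e^{i\omega_{2j-1}}\delta\,e_{2j-1}.
\end{aligned}
\end{equation}
The phases are arbitrary unless we say otherwise. We write $\Ss$ for the unit
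circle and $\spr$ for the spectral radius.

The central result of \cite{HJ} comes in two parts. First,
$T_\omega=V_\omega(P_1+gP_2)$, where $V_\omega$ is an explicit unitary quantum
walk and $P_1,P_2$ are complementary projectors that do not depend on $\omega$.
Second, for every $\omega$ the spectrum lies in an explicit ring
$g\le|z|\le r(V)$, and $r(V)<1$ under an explicit condition on $g$. These are
Theorems \ref{polar} and \ref{ring} below.

The original proof computes $T_\omega^*T_\omega$, its square root and the inverse
of that root, and reaches $g=0$ as a limit. It then works out four tridiagonal
blocks of $V_\omega$, removes their phases by explicit gauge transformations, and
inverts a Schur complement by a Neumann series. Here we write
$T_\omega=\diag(X,Y)C_0$ with two shifts $X,Y$. The polar decomposition becomes
an identity in $\C^2$, valid for all $g$. Every block is a combination
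$\lambda X+\mu Y$, whose norm ignores the phases because $Y^*X$ is again a shift.
Finally, $r(V)$ is just the largest eigenvalue of the $2\times2$ matrix of block
norms of $T_\omega$. Only Gelfand's formula and the spectral theorem are assumed.

The splitting along $P_1,P_2$, and the idea of showing that the block norms are
deterministic, come from \cite{HJ}. The bound on a spectral radius by the matrix
of block norms is classical, see Ostrowski \cite{O}, Hou and Du \cite{HD}, and
also \cite{KM}; we include its proof. The unitary matrix $W$ below is a boundary
value of a characteristic function \cite{SNF}, and the map $\tilde C\mapsto W$ is
the projection $U(3)\to U(2)$ of Neretin \cite{N}.

The same tools give the results of \cite{HJ} on complete non-unitarity, on
boundary eigenvalues and on absolute continuity. We also go further: Theorem
\ref{exact} finds the almost sure spectrum for uniform phases and all $g$, where
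\cite{HJ} treats $g=0$. We have not found this formula elsewhere. It is akin to
Doyle's theorem in control theory that the structured singular value for two
blocks is computed by diagonal scaling \cite{Do}; see \cite{BGH} for operator
versions.

Section \ref{sblock} sets up the block form and proves the polar decomposition.
The proof of the main result ends in Section \ref{sring}, and nothing after that
point is needed for it. The rest of Section \ref{sspec} contains the companion
results, and Section \ref{sexact} the exact spectrum.

\section{The Contractive Walk in Block Form}\label{sblock}

Identify $l^2(\Z)$ with $l^2(\Z)\otimes\C^2$ by
$e_{2j}=|j\rangle\otimes\binom10$ and $e_{2j+1}=|j\rangle\otimes\binom01$, and let
$2\times2$ matrices act on the second factor. Then (\ref{defT}) reads
\begin{equation}\label{XY}
T_\omega=\begin{pmatrix}X&0\\0&Y\end{pmatrix}C_0,\qquad
X|j\rangle=e^{i\omega_{2j+2}}|j+1\rangle,\quad
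Y|j\rangle=e^{i\omega_{2j-1}}|j-1\rangle ,
\end{equation}
and $X,Y$ are unitary.

\subsection{Polar decomposition}

Put $u=\binom rt$ and $v=\binom{\bar q}{\bar s}$. Choose an orthonormal basis
$f_1,f_2$ of $\C^2$ with $v\in\C f_2$, and set
\[
Q_j=f_jf_j^*,\qquad P_j=1\otimes Q_j,\qquad
W=C_0-\frac{uv^*}{1+g}
 =C_0-\frac1{1+g}\begin{pmatrix}qr&sr\\ qt&st\end{pmatrix}.
\]

\begin{thm}\label{polar}
Let $0\le g\le1$. The matrix $W$ is unitary, and for every $\omega$ the operator
$T_\omega$ has the polar decomposition
\[
T_\omega=V_\omega K,\qquad V_\omega=\diag(X,Y)\,W,\qquad K=P_1+gP_2 .
\]
In particular $V_\omega$ is unitary, $K$ does not depend on $\omega$,
$0\le K\le1$, $\|K\|=1$ and $\sigma(K)=\sigma_{ess}(K)=\{1,g\}$.
\end{thm}

\begin{rem}
Thus $V_\omega$ is the band matrix (\ref{defT}) with $W$ in place of $C_0$, and
$V_\omega=\diag(e^{i\omega_j})V$, where $V$ is its value at $\omega=0$. For $g<1$
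the vectors $f_1,f_2$ are proportional to $\binom{s}{-q}$ and
$\binom{\bar q}{\bar s}$. These are the formulas of \cite[Section 4.2]{HJ}.
\end{rem}

\begin{proof}
After exchanging its last two rows and its last two columns, $\tilde C$ becomes
the unitary matrix in the following identity, which holds for all $\xi\in\C^2$:
\[
\begin{pmatrix}C_0&u\\ v^*&g\end{pmatrix}\begin{pmatrix}\xi\\-c\end{pmatrix}
=\begin{pmatrix}W\xi\\ c\end{pmatrix},\qquad c=\frac{v^*\xi}{1+g}.
\]
Taking norms gives $\|W\xi\|=\|\xi\|$, so $W$ is unitary. Orthonormality of the
rows gives $C_0v=-gu$ and $\|v\|^2=1-g^2$, hence $Wv=-u$. So $C_0=gW$ on $\C v$,
while $C_0=W$ on $v^\perp$. That is, $C_0=W(Q_1+gQ_2)$; this includes the case
$v=0$, where $g=1$. Insert this in (\ref{XY}), and note that $P_1$ and $P_2$ have
infinite rank.
\end{proof}

\subsection{The blocks of $V_\omega$}

\begin{lem}\label{blocks}
For $j,k\in\{1,2\}$, the operator $P_jV_\omega P_k:\Ran P_k\to\Ran P_j$ is either
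zero or injective, and its norm $n_{jk}$ does not depend on $\omega$.
\end{lem}

\begin{proof}
Let $E_1=\diag(1,0)$ and $E_2=\diag(0,1)$, so that
$V_\omega=X\otimes E_1W+Y\otimes E_2W$. With each $\Ran P_j=l^2(\Z)\otimes f_j$
identified with $l^2(\Z)$, the block is
\begin{equation}\label{lm}
\lambda X+\mu Y=Y(\lambda Z+\mu),\qquad Z=Y^*X,\quad
\lambda=f_j^*E_1Wf_k,\quad \mu=f_j^*E_2Wf_k .
\end{equation}
Now $Z$ maps each $|m\rangle$ to $|m+2\rangle$ times a phase, so the vectors
$Z^m|0\rangle$, $Z^m|1\rangle$, $m\in\Z$, form an orthonormal basis. Hence $Z$ is
a direct sum of two bilateral shifts: it has spectrum $\Ss$ and no eigenvalue. The
block therefore has norm $|\lambda|+|\mu|$, and is injective unless
$\lambda=\mu=0$.
\end{proof}

\section{Spectral Analysis}\label{sspec}

\subsection{The spectral ring}\label{sring}

With $n_{jk}=\|P_jVP_k\|$ as in Lemma \ref{blocks}, set
\[
r(V)=\frac12\Big(n_{11}+gn_{22}+\sqrt{(n_{11}-gn_{22})^2+4g\,n_{12}n_{21}}\Big).
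\]

\begin{thm}\label{ring}
Let $0\le g<1$. For every $\omega$,
\[
\sigma(T_\omega)\subset\{g\le|z|\le r(V)\}.
\]
Moreover $r(V)<1$, and hence $\spr(T_\omega)<1$, provided that
\begin{equation}\label{cond}
n_{11}<1\qquad\text{and}\qquad
g<\frac{1-n_{11}}{n_{12}n_{21}+n_{22}(1-n_{11})}.
\end{equation}
\end{thm}

\begin{rem}
As in \cite[Section 5]{HJ}, the statement also holds for $V(P_1+gP_2)$ with any
unitary $V$ and any complementary orthogonal projectors $P_1,P_2$. The proof is the
same, and Lemma \ref{blocks} is then not needed.
\end{rem}

\begin{proof}
For a bounded operator $A$, let $N(A)$ be the $2\times2$ matrix with entries
$\|P_jAP_k\|$. Inserting $P_1+P_2=1$ between the factors gives
$N(AB)\le N(A)N(B)$ entrywise. So $\|A^m\|$ is at most the sum of the entries of
$N(A)^m$, and Gelfand's formula gives $\spr(A)\le\spr N(A)$. By Theorem
\ref{polar} and Lemma \ref{blocks},
\[
N(T_\omega)=\begin{pmatrix}n_{11}&gn_{12}\\ n_{21}&gn_{22}\end{pmatrix}.
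\]
The spectral radius of this matrix is the larger root $r(V)$ of
$(x-n_{11})(x-gn_{22})-gn_{12}n_{21}$. This polynomial increases on $[1,\infty)$,
as $n_{jj}\le1$, and (\ref{cond}) says that it is positive at $1$; in that case
$r(V)<1$. Finally, if $g>0$ then $\|T_\omega^{-1}\|=\|K^{-1}\|=1/g$, so there is
no spectrum in $|z|<g$.
\end{proof}

\subsection{Structure of the contraction}

\begin{prop}\label{cnu}
Let $g<1$. If $C_0$ is not diagonal, then $\|T_\omega^2\psi\|<\|\psi\|$ for all
$\psi\ne0$, so $T_\omega$ is completely non-unitary. If $C_0$ is diagonal,
$T_\omega$ is the direct sum of a bilateral shift and $g$ times a bilateral shift.
In both cases no non-zero eigenvalue has modulus $1$ or $g$.
\end{prop}

\begin{proof}
The diagonal case is read off (\ref{XY}), since $C_0$ has singular values $1$ and
$g$. Suppose that $P_jV_\omega P_k=0$ for some $j\ne k$. By (\ref{lm}), $E_1Wf_k$
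and $E_2Wf_k$ are multiples of $f_k$. Their sum $Wf_k$ is non-zero, so $f_k$ lies on
a coordinate axis and is an eigenvector of $W$. Then $W,Q_1,Q_2$ and $C_0$ are all
diagonal.

If $C_0$ is not diagonal, both off-diagonal blocks are therefore injective. The
equality $\|T_\omega^2\psi\|=\|\psi\|$ puts both $\psi$ and
$T_\omega\psi=V_\omega\psi$ in $\Ran P_1$, so $\psi=0$. Likewise
$T_\omega\psi=z\psi$ with $|z|=g>0$ puts both $\psi$ and $V_\omega\psi=z\psi/g$ in
$\Ran P_2$, so $\psi=0$.
\end{proof}

Let $G$ be the free group, or the free abelian group, on two generators $a,b$.
Label the basis of $\C^4$ by $a,b,a^{-1},b^{-1}$ and put
$C=\tilde C\oplus e^{i\theta}$. The unitary walk on $l^2(G)\otimes\C^4$ behind
$T_\omega$ is
\[
U(x\otimes\tau)=\sum_{\tau'}e^{i\omega(x\tau',\tau')}\,C_{\tau'\tau}\;
x\tau'\otimes\tau' ,
\]
with arbitrary phases $\omega(x,\tau)$.

\begin{cor}
If $g<1$, the spectrum of $U$ is purely absolutely continuous.
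\end{cor}

\begin{proof}
Call $\psi$ wandering if $\langle\psi,U^m\psi\rangle=0$ for all $m\ge1$; its spectral
measure is then a multiple of Lebesgue measure. The coin state $b^{-1}$ is decoupled
from the others, so a path of non-zero amplitude cannot contain both a step $b$ and a
step $b^{-1}$. A closed one thus has only steps $a^{\pm1}$. As the last step is the
final coin state, all $x\otimes b^{\pm1}$ are wandering. If $C_0$ is diagonal, a path
with steps $a^{\pm1}$ cannot turn back, so every basis vector is wandering and we are
done.

Otherwise, the singular subspace is invariant under $U$ and lies in
$l^2(G)\otimes\mathrm{span}\{a,a^{-1}\}$. The compression $T$ of $U$ to the latter
space is a direct sum of operators (\ref{XY}), one for each line $\{xa^m\}_{m\in\Z}$.
A singular vector $\psi$ satisfies $\|T^2\psi\|=\|U^2\psi\|=\|\psi\|$, so each of its
components vanishes by Proposition \ref{cnu}.
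\end{proof}

\subsection{Products of normal operators}

One more theorem of \cite{HJ} turns gaps of $\sigma(V_\omega)$ into parts of the
resolvent set of $V_\omega K$. Its proof there is already a single Neumann series.
We record it for completeness and claim no new idea.

\begin{thm}
Let $A,B$ be bounded normal operators, with $B$ invertible, and let
$\tau\notin\sigma(A)$. If $|z-\tau w|<|w|\dist(\tau,\sigma(A))$ for all
$w\in\sigma(B)$, then $z\notin\sigma(AB)\cup\sigma(BA)$.
\end{thm}

\begin{proof}
By the spectral theorem, $\|zB^{-1}-\tau\|<\|(A-\tau)^{-1}\|^{-1}$. So $A-zB^{-1}$ is
invertible. Multiply it by $B$ on either side.
\end{proof}

\section{The Exact Spectrum}\label{sexact}

Define
\[
\Sigma=\Big\{z\in\C\ :\ (|\beta|-|\gamma|)^2|z|^2\le(1-|z|^2)(|z|^2-g^2)
\le(|\beta|+|\gamma|)^2|z|^2\Big\}.
\]

\begin{thm}\label{exact}
Let $0\le g\le1$. Then $\sigma(T_\omega)\subset\Sigma$ for every $\omega$. If the
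phases are i.i.d.\ and their law has full support, then $\sigma(T_\omega)=\Sigma$
almost surely.
\end{thm}

\begin{proof}
Let $d=\det C_0$. The singular values of $C_0$ are $1$ and $g$, so
\begin{equation}\label{sv}
|d|=g,\qquad|\alpha|^2+|\beta|^2+|\gamma|^2+|\delta|^2=1+g^2 .
\end{equation}
For fixed $z$, put $\varphi(y)=d-\alpha zy$, $\chi(y)=z(\delta-zy)$ and
\[
p(x,y)=\det\big(C_0-z\diag(x,y)\big)=\varphi(y)-x\chi(y).
\]

{\em Step 1: $p$ has a zero on $\Ss^2$ if and only if $z\in\Sigma$.} Absorbing the phase
of $z$ into $x,y$, we may take $z\ge0$. A zero exists exactly when $|\chi|=|\varphi|$
somewhere on $\Ss$. Put $m_1=z^2-|\alpha|^2$, $m_2=|\delta|^2z^2-g^2$ and
$w=z^2\delta-\bar\alpha d$. Expanding, and using $\beta\gamma=\alpha\delta-d$, we get
\[
|\chi(y)|^2-|\varphi(y)|^2=z^2m_1+m_2-2z\,\mathrm{Re}(\bar wy),\qquad
|w|^2=m_1m_2+z^2|\beta\gamma|^2 .
\]
The condition is thus $(z^2m_1+m_2)^2\le4z^2|w|^2$, that is,
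$|z^2m_1-m_2|\le2|\beta\gamma|z^2$. This is the definition of $\Sigma$, because
(\ref{sv}) gives $z^2m_1-m_2=(|\beta|^2+|\gamma|^2)z^2-(1-z^2)(z^2-g^2)$.

{\em Step 2: the inclusion.} Let $z\notin\Sigma$. With $A=\alpha-zX^*$ and
$B=\delta-zY^*$,
\[
T_\omega-z=\diag(X,Y)M,\qquad
M=\begin{pmatrix}A&\beta\\ \gamma&B\end{pmatrix}.
\]
Since $\Ss$ is connected, one of $|\varphi|,|\chi|$ is strictly larger than the other on
all of $\Ss$. Factor the larger one out, to the right, of
\[
AB-\beta\gamma=\varphi(Y^*)-X^*\chi(Y^*).
\]
What remains is a unitary operator plus an operator of norm less than $1$. So
$AB-\beta\gamma$ is invertible, and by symmetry so is $BA-\beta\gamma$. The products of
$M$ with $\left(\begin{smallmatrix}B&-\beta\\-\gamma&A\end{smallmatrix}\right)$, in either
order, are diagonal with these two entries. Hence $M$ is invertible.

{\em Step 3: equality.} We use the standard pseudo-ergodicity argument \cite{D}. By
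independence, the following holds almost surely: for all $x,y\in\Ss$ and $L\ge1$, there
are $L$ consecutive sites on which the weights of $X$ and $Y$ are within $1/L$ of $\bar x$
and $\bar y$. (A countable dense set of pairs $x,y$ suffices to check this.) The
normalized indicator $h_L$ of these sites satisfies $(X-\bar x)h_L\to0$ and
$(Y-\bar y)h_L\to0$. For $z\in\Sigma$, Step 1 provides $x,y$ and a unit vector $\xi$ with
$\diag(\bar x,\bar y)C_0\xi=z\xi$. Then $(T_\omega-z)(h_L\otimes\xi)\to0$, so
$z\in\sigma(T_\omega)$.
\end{proof}

\begin{rems}
i) Let $\Delta=\big||\beta|-|\gamma|\big|$. Solving the first inequality in the definition
of $\Sigma$ shows that the outer radius of $\Sigma$ is
\[
R=\frac12\Big(\sqrt{(1+g)^2-\Delta^2}+\sqrt{(1-g)^2-\Delta^2}\Big).
\]
Thus $R=\max_\omega\spr(T_\omega)\le r(V)$. In particular, $\spr(T_\omega)<1$ for all
$\omega$ if and only if $|\beta|\ne|\gamma|$.

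ii) When $\beta\gamma\ne0$, diagonal scaling as in \cite{Do} gives the bound by $R$ at
once. The matrix $D=\diag(|\gamma|^{1/2},|\beta|^{1/2})$ commutes with $\diag(X,Y)$, so
$\spr(T_\omega)\le\|DC_0D^{-1}\|$. By (\ref{sv}), the singular values of $DC_0D^{-1}$
have product $g$ and their squares add up to $1+g^2-\Delta^2$. The larger one is
therefore $R$.
\end{rems}

\begin{exple}
Take $g=1/2$ and
$C_0=\frac1{\sqrt2}\left(\begin{smallmatrix}1&-1/2\\1&1/2\end{smallmatrix}\right)$.
All $n_{jk}$ equal $1/\sqrt2$, so $r(V)=3/(2\sqrt2)>1$, whereas
$R=(1+\sqrt{17})/(4\sqrt2)<0.91$.
\end{exple}

We end with the ring found for $g=0$ in \cite[Section 6]{HJ}.

\begin{cor}
If $g=0$, then for every $\omega$
\[
\sigma(T_\omega)\subset\{0\}\cup
\big\{\big||\alpha|-|\delta|\big|\le|z|\le|\alpha|+|\delta|\big\},
\]
with almost sure equality for i.i.d.\ uniform phases.
\end{cor}

\begin{proof}
Here $\alpha\delta=\beta\gamma$, so (\ref{sv}) gives
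$1-(|\beta|\pm|\gamma|)^2=(|\alpha|\mp|\delta|)^2$. The set on the right is thus $\Sigma$.
\end{proof}

\end{document}
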